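\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\bb}{\mathsf b}
\newcommand{\pp}{\mathsf p}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\cvd}{\overset{\mathrm{(d)}}{\longrightarrow}}
\newcommand{\cvp}{\overset{\P}{\longrightarrow}}

\title{Limit laws for the convex hull of the Brownian motion in a disk}
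\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_t$ be the perimeter of the convex hull, at time $t$, of a Brownian motion reflected in the unit disk. We prove that $t^{3/4}e^{3\sqrt{t/2}}(2\pi-P_t)$ converges in distribution. Up to a constant factor the limit is explicit: it is the product of a $2/3$-stable variable, a power of an exponential variable and a log-normal variable, all independent.

This follows from the convergence of the whole ranked sequence of the lengths of the faces of the hull. In particular, the logarithm of the longest face and the cover time of the boundary both fluctuate like the sum of two Gumbel variables and a Gaussian variable. The proofs rest on an exact regeneration property of the trace of the motion on the circle.
\end{abstract}

\section{Introduction and main results}

\subsection{On the convex hull of the reflected Brownian motion}

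Let $B$ be a standard planar Brownian motion, started at the centre of the unit disk and reflected orthogonally on the unit circle. We write $H_t$ for the convex hull of $\{B_s,s\le t\}$, and $P_t$ and $\mathcal A_t$ for its perimeter and area. The hull fills the disk as $t\to\infty$, and one would like to know how. De Bruyne, B\'enichou, Majumdar and Schehr \cite{DBBM} reduced the mean perimeter to a narrow escape problem and predicted that
\begin{equation}\label{mean}
2\pi-\E[P_t]\sim c\,t^{1/4}e^{-2\sqrt t}.
\end{equation}
Their reduction looks at one direction at a time. It gives no access to the law of $P_t$, nor to the \emph{faces} of $H_t$, that is, the maximal segments contained in its boundary.

To study the faces, Haas and Mallein \cite{HM} considered the set $C_t$ of points of the circle visited before time $t$, and the lengths $\ell_1(t)\ge\ell_2(t)\ge\cdots$ of the components of its complement, which we call \emph{gaps}. They argued that $2\pi-P_t$ should be close to $\frac1{24}\sum_i\ell_i(t)^3$. They then solved a toy model, in which the gaps evolve independently and a gap of length $\ell$ splits at a rate proportional to $|\log\ell|^{-1}$. In this article we obtain the limit laws of the gaps, the faces, the perimeter and the area for the Brownian motion itself.

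\subsection{The size of the largest gaps}

\textbf{Heuristics.} An arc of length $e^{-x}$ is unvisited at time $t$ with probability about $e^{-t/2x}$. The mean number of such arcs in a partition of the circle is thus about $e^{x-t/2x}$, and their mean contribution to $\sum\ell_i(t)^3$ is $e^{-2x-t/2x}$. The latter is maximal at $x=\sqrt t/2$, which explains the exponent in \eqref{mean}. However, the mean number of arcs is less than one when $x<\sqrt{t/2}$. The gaps responsible for \eqref{mean} are therefore absent from a typical path, for which the sum is dominated by the largest gaps.

These gaps are strongly correlated, because the boundary local time is close to a log-correlated Gaussian field. Among the unvisited arcs counted by the first moment, only a fraction of order $1/x$ have a local time profile that occurs on a typical path. Solving $x^{-1}e^{x-t/2x}=1$ leads to the scale
\[
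\epsilon_t:=t^{-1/4}e^{-\sqrt{t/2}}.
\]

\subsection{Main results}

Let $\cN$ be a standard Gaussian variable and $\mathbf e$ an independent exponential variable with mean one, and set
\[
W:=e^{\cN/2}/\mathbf e .
\]

\begin{theorem}\label{thm:per}
Let $\mathbf S$ be independent of $W$, with $\E[e^{-s\mathbf S}]=e^{-s^{2/3}}$ for $s\ge0$. There is a constant $c_1\in(0,\infty)$ such that, as $t\to\infty$,
\[
t^{3/4}e^{3\sqrt{t/2}}\,(2\pi-P_t)\ \cvd\ c_1W^{3/2}\,\mathbf S
\qquad\text{and}\qquad
\frac{\pi-\mathcal A_t}{2\pi-P_t}\ \cvp\ 2 .
\]
\end{theorem}

Since $3/\sqrt2>2$, the deficit $2\pi-P_t$ is typically much smaller than the right-hand side of \eqref{mean}. Theorem~\ref{thm:per} comes from a description of all the long faces. Let $F(t)=(F_i(t))_{i\ge1}$ be the ranked lengths of the faces of $H_t$, and $\ell(t)=(\ell_i(t))_{i\ge1}$.

\begin{theorem}\label{thm:faces}
There is a random non-increasing sequence $\xi=(\xi_i)_{i\ge1}$, independent of $W$, with $\xi_1>0$ and $\|\xi\|_q<\infty$ a.s.\ for all $q>2$, such that:
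\begin{enumerate}
\item[\emph{(i)}] for every $q>2$, $\ \ell(t)/\epsilon_t\cvd\sqrt W\,\xi$ in the sequence space $\ell^q$;
\item[\emph{(ii)}] the functional $\Psi(\varphi)=-\log\E[e^{-\sum_i\varphi(\xi_i)}]$ satisfies $\Psi(\varphi(s\,\cdot))=s^2\Psi(\varphi)$ for all $s>0$ and all measurable $\varphi\ge0$ with $\varphi(0)=0$;
\item[\emph{(iii)}] for every $q>2$, $\ \|F(t)-\ell(t)\|_q/\epsilon_t\cvp0$.
\end{enumerate}
\end{theorem}

Property (ii) determines the law of $\xi_1$ up to a constant factor. This gives the fluctuations of the longest face, and of the cover time $\mathcal T_\varepsilon=\inf\{t:\ell_1(t)\le\varepsilon\}$ of the boundary.

\begin{corollary}\label{cor:cover}
Let $\mathbf G_1,\mathbf G_2$ be standard Gumbel variables, with $\mathbf G_1,\mathbf G_2,\cN$ independent. There is a constant $c_2\in\mathbb R$ such that
\[
2\log\frac{F_1(t)}{\epsilon_t}\quad(t\to\infty)
\qquad\text{and}\qquad
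\sqrt{2\mathcal T_\varepsilon}-2\log\frac1\varepsilon+\log\log\frac1\varepsilon+\frac{\log2}2\quad(\varepsilon\to0)
\]
both converge in distribution to $c_2+\mathbf G_1+\mathbf G_2+\cN/2$.
\end{corollary}

Our last result is much more elementary. It describes the gap containing a uniform point, which is the counterpart of the typical fragment of \cite{HM}.

\begin{proposition}\label{prop:typical}
The measure $\sum_i\frac{\ell_i(t)}{2\pi}\delta_{|\log\ell_i(t)|/t}$ converges weakly, in probability, to the law of $1/(2\mathbf e)$.
\end{proposition}

\begin{remark}
The variable $1/\mathbf e$ is the total mass of a critical Gaussian multiplicative chaos on the circle, and $\cN$ comes from the fluctuation of the total boundary local time. We do not compute $c_1$ and $c_2$, and we do not address the mean \eqref{mean}.
\end{remark}

\subsection{Related results on cover times and log-correlated fields}

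The closest results concern the covering of a two-dimensional domain. The leading order of the cover time was found in \cite{DPRZ}, the second order in \cite{BK}, and tightness on the sphere in \cite{BRZ}. Convergence to a randomly shifted Gumbel law was proved for the binary tree in \cite{CLS,DRZ1}. It was recently obtained by Louidor and Saglietti for wired planar domains \cite{LS}, by Zhou for the discrete torus \cite{Zhou}, and by Dembo, Rosen and Zeitouni for the Brownian motion on the torus \cite{DRZ2}. These theorems concern the last point to be covered, and they do not give the law of the random shift in closed form. They do not apply to the covering of a boundary, and we do not use them. For the perimeter we need all the large gaps jointly, together with a control of the small ones. To our knowledge, not even the exponent $3/\sqrt2$ in Theorem~\ref{thm:per} had been established.

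For Gaussian fields, stable laws with a critical chaos as intensity characterize the frozen phase \cite{MRV,BL}. The sum of two Gumbel variables was predicted for the maximum of the Gaussian free field on the circle by Fyodorov and Bouchaud \cite{FB}. Their formula for the mass of the subcritical chaos was proved by Remy \cite{Remy}, and it is what makes our limits explicit.

Several ideas in the proofs are borrowed. The second moment method with barriers and entropic repulsion goes back to \cite{Bramson,BDZ}. Stopping the motion shortly before the covering and thinning the remaining clusters is the strategy of \cite{CLS,LS,Zhou}. Lemma~\ref{lem:iso} is an isomorphism theorem of the kind proved in \cite{Sznitman,ALS}, and conditioning on an unvisited set is the point of view of \cite{CPV,Rodriguez}. The critical chaos was obtained as a limit of subcritical ones in \cite{APS}. Two observations are specific to our approach. The trace of $B$ on the circle splits exactly into independent pieces, and averages against the equilibrium measures of nested arcs form an exact random walk. Together they remove the need for decoupling and continuity estimates.

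\paragraph{Organization of the paper.} Section~\ref{sec:cloud} turns the trace of $B$ into a Poisson cloud of paths and relates it to a Gaussian field. Section~\ref{sec:barrier} contains the barrier estimates. In Section~\ref{sec:lln} we prove a law of large numbers for the clusters of unvisited arcs shortly before they disappear. The main results are deduced in Section~\ref{sec:hull}, and Section~\ref{sec:disc} compares them with the toy model. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\section{The trace on the circle and its occupation field}\label{sec:cloud}

We identify the circle with $\mathbb R/2\pi\mathbb Z$ and write $\dd x$ for its uniform \emph{probability} measure. Absolutely continuous measures are identified with their densities.

\subsection{A Poisson cloud of paths}

Write $\dd B_t=\dd\beta_t-B_t\,\dd L_t$, where $\beta$ is a planar Brownian motion and $L$ is the boundary local time. In complex notation, It\^o's formula gives, for $k\ge1$,
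\begin{equation}\label{ito}
L_t=t+\int_0^t\langle B_s,\dd\beta_s\rangle-\frac{|B_t|^2}2,
\qquad
\int_0^tB_s^k\,\dd L_s=\int_0^tB_s^{k-1}\dd\beta_s-\frac{B_t^k}k .
\end{equation}
The process $B_t^ke^{kL_t}$ is a local martingale. Hence $B$, taken at inverse local time, is the Cauchy process on the circle, with characteristic exponent $|k|$ and a uniform starting point. Its jump measure is $\dd x/(2\sin^2(x/2))$.

Mark each jump of size $x$, together with the excursion of $B$ that produces it, with probability $\sin^2(x/2)$. Marked jumps occur at rate $1/2$ and are uniformly distributed. They therefore cut the trace into i.i.d.\ \emph{pieces} $\omega_1,\omega_2,\dots$ Each piece is a symmetric L\'evy process started from a uniform point and killed at rate $1/2$. Its generator has eigenvalues $-|k|$ for $k\ne0$ and $-1/2$ for $k=0$, so its Green function is $2G$, where
\[
G(x,y)=1-\log|e^{ix}-e^{iy}|>0,\qquad\int G(x,y)\,\dd y=1 .
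\]
We write $G\mu$ for the potential of a measure $\mu$, and $G(\mu,\nu)=\int G\mu\,\dd\nu$.

Label $\omega_l$ with the $l$-th point of an independent Poisson process of rate one on $\mathbb R_+$. The pieces with label at most $u$ form a Poisson point process, the \emph{cloud at level $u$}. We set $a=\sqrt{2u}$, and let $\Lambda(f)$ be the sum of $\int f(\omega(s))\,\dd s$ over the pieces $\omega$ of the cloud. A closed set is \emph{vacant} if no piece of the cloud meets it.

For a closed arc $I$ of length $|I|$, let $\mu_I$ be its equilibrium probability measure. Classically, $G\mu_I$ is continuous and
\[
G\mu_I=v_I:=1-\log\sin(|I|/4)\quad\text{on }I .
\]
If $I$ is centred at $0$, the density of $\mu_I$ is proportional to $\cos(x/2)(\sin^2(|I|/4)-\sin^2(x/2))^{-1/2}$. Its ratio to the arcsine density of $I$ is bounded for $|I|\le\pi$, and tends uniformly to $1$ as $|I|\to0$. By scaling, for these arcs and for the whole circle,
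\begin{equation}\label{osc}
\int\big(G(x,y)+\log(|I|+\operatorname{dist}(y,I))\big)^2\mu_I(\dd x)\le C\qquad\text{for all }y .
\end{equation}

\subsection{Obstacles and the isomorphism theorem}

An \emph{obstacle} is a pair $O=(U,F)$, where $U$ is a finite union of closed arcs and $F$ is a non-negative linear combination of equilibrium measures. We write $U$ for $(U,0)$. A piece is \emph{stopped} when it hits $U$, and also at rate $F$. For a piece started at $x$, let $\psi_O(x)$ be the probability that it is never stopped, and $K_O(x,\cdot)$ the defective law of the place where it is stopped. The stopped piece has Green function $2G_O$, with
\[
G_O=G-K_OG .
\]
This kernel is symmetric, positive semi-definite, and vanishes on $U$. Moreover $G_O-G_{O'}$ is positive semi-definite if $O'$ is obtained by enlarging $U$; see \cite[Chapters 4 and 6]{FOT}.

Let $\P_O$ be the law of the cloud weighted by $e^{-\Lambda(F)}\mathbf 1_{\{U\text{ vacant}\}}$ and normalized. It is the law of the Poisson process of the pieces that are not stopped.

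\begin{lemma}\label{lem:void}
For a non-empty obstacle, $\E[e^{-\Lambda(F)};U\text{ vacant}]=e^{-u/v_O}$ and $\psi_O=1-G\nu_O/v_O$, where
\begin{equation}\label{energy}
v_O=\min_\nu\Big\{G(\nu,\nu)+\frac12\int_{U^c}\Big(\frac{\dd\nu}{\dd F}\Big)^2\dd F\Big\}.
\end{equation}
The minimum is over the probability measures with $\nu|_{U^c}\ll F$, and $\nu_O$ is the minimizer.
\end{lemma}

\begin{proof}
Let $e=\int K_O(x,\cdot)\,\dd x$. Define $1/v_O$ as its mass, and $\nu_O=v_Oe$. The number of stopped pieces is Poisson with mean $u/v_O$, which gives the first formula. Integrating $G_O(x,y)$ in $y$ gives $\psi_O(x)$, and integrating it in $x$ gives $1-Ge(y)$. The second formula follows by symmetry. Outside $U$ we have $e=2\psi_OF$. Hence $G\nu_O=v_O$ on $U$, and $G\nu_O+\frac12\dd\nu_O/\dd F=v_O$ holds $F$-a.e.\ outside $U$. These are the Euler--Lagrange equations of the convex problem \eqref{energy}.
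\end{proof}

Let $\phi$ be a centred Gaussian field with covariance $G_O$, independent of the cloud, and let $\wick{\phi^2}$ be its Wick square.

\begin{lemma}\label{lem:iso}
Under $\P_O$, one can couple $(\Lambda,\phi)$ with a copy $\phi'$ of $\phi$ so that, for all $f$ in a given countable subset of $L^{3/2}$,
\[
\Lambda(f)+\wick{\phi^2}(f)=\wick{\phi'^2}(f)+2a\,\phi'(\psi_Of)+a^2\int\psi_O^2f .
\]
\end{lemma}

\begin{proof}
By Campbell's formula and Kac's moment formula, the $q$-th cumulant of $\Lambda(f)$ is
\begin{equation}\label{cumulant}
2^{q-1}q!\,a^2\int\psi_Of\,(G_Of)^{q-1}\psi_O ,
\end{equation}
where $G_Of$ stands for the operator $g\mapsto G_O(fg)$. The kernel $|f|^{1/2}G_O|f|^{1/2}$ is Hilbert--Schmidt. For small $f$ we thus get $\log\E_O[e^{\Lambda(f)}]=a^2\int\psi_Of(1-2G_Of)^{-1}\psi_O$. By Gaussian integration, this is the log-Laplace transform of the right-hand side minus that of $\wick{\phi^2}(f)$. Both sides are linear in $f$, so they have the same law as processes.
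\end{proof}

Equilibrium measures belong to $L^{3/2}$. We call a variable \emph{quadratic} in a Gaussian family if it lies in the sum of its Wiener chaoses of order at most two. Such a variable $Q$ satisfies $\P(|Q|>y\|Q\|_2)\le Ce^{-cy}$, with universal constants \cite[Theorem 6.7]{Janson}.

\begin{lemma}\label{lem:square}
Assume $a\le5v_O$, and let $\mu=\mu_I$ and $S_I=\phi'(\mu)+a\mu(\psi_O)$. Then
\begin{equation}\label{flat}
\|G_O-G_O(\mu,\mu)\|_{L^2(\mu\otimes\mu)}\le C,\qquad a\|\psi_O-\mu(\psi_O)\|_{L^2(\mu)}\le C,
\end{equation}
and
\[
\Lambda(\mu)+\phi(\mu)^2+Q_I=S_I^2+Q_I' .
\]
Here $Q_I$ is quadratic in $\phi$, $Q'_I$ is quadratic in the restriction of $\phi'$ to $I$, and both have $L^2$ norm at most $C$.
\end{lemma}

\begin{proof}
By \eqref{osc}, the potential of any measure of mass at most one has bounded variance under $\mu$. This gives the second bound in \eqref{flat}. It also bounds the variance of $G_O(x,\cdot)$ uniformly in $x$, and the first bound follows by symmetry. Set $Q_I=\wick{\phi^2}(\mu)-\wick{\phi(\mu)^2}$, whose variance is at most $2\|G_O-G_O(\mu,\mu)\|^2_{L^2(\mu\otimes\mu)}$. Let $Q'_I$ be the same expression for $\phi'$, plus $2\phi'(g\mu)+\mu(g^2)$ with $g=a(\psi_O-\mu(\psi_O))$. The identity is then Lemma~\ref{lem:iso}.
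\end{proof}

\subsection{Profiles along nested arcs}

Fix $b\in\{2,3\}$. The two bases will be compared in Section~\ref{sec:gaps} to exclude periodic oscillations. The \emph{arcs of generation $k$} are the $b^k$ closed $b$-adic arcs of length $\delta_k=2\pi b^{-k}$. Their common energy $v_k$ has increments in $[\frac13,\log b]$, and $v_k-k\log b$ converges.

Let $m$ be a large integer and $n=v_m+1$. We parametrize the level by
\[
u=u(z):=n(n-\log n-z),\qquad|z|\le\log n,
\]
and set $\theta=a/n$. Thus $\theta\le\sqrt2$ and $\theta\to\sqrt2$. For $0\le s\le n$,
\begin{equation}\label{theta}
e^{-\theta^2s/2}=e^{-s}(ne^z)^{s/n},\qquad n^{s/n}\le C(1+s).
\end{equation}
For $0\le k\le m$, define
\[
j_k=m+1-k,\qquad d_k=\min(k+1,j_k),\qquad w_k=d_k^{1/40},\qquad\lambda_k=\theta(n-v_k)\asymp j_k .
\]
For an arc $I$ of generation $k$, set
\[
R_I=\frac{\Lambda(\mu_I)-\lambda_k^2}{2\lambda_k}.
\]
Under $\P_O$, Lemma~\ref{lem:square} reads $R+\zeta=X+\zeta'$, with
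\[
X_I=S_I-\lambda_k,\qquad\zeta_I=\frac{\phi(\mu_I)^2+Q_I}{2\lambda_k},\qquad\zeta'_I=\frac{X_I^2+Q'_I}{2\lambda_k}.
\]
The family $X$ is Gaussian, and $\zeta$ is independent of $R$.

We follow these quantities along the ancestors of $p\in\{1,2\}$ distinct arcs $J_1,\dots,J_p$ of generation $m$. Let $J_{i,k}$ be the ancestor of $J_i$ in generation $k$. We write $\mu_{i,k}$, $R_{i,k}$, $X_{i,k}$, etc. Two arcs, or two points, \emph{split at generation $r$} if the distance between their centres lies in $(\delta_{r+1},\delta_r]$. In that case, \eqref{energy} gives
\begin{equation}\label{vpair}
v_{J_1\cup J_2}=\tfrac12(n+v_r)+O(1).
\end{equation}

We shall compute the law of $X$ from two sets of formulas. Let $\mu,\mu'$ be equilibrium measures. Recall that $G_O(\mu,\mu')=G(\mu,\mu')-G(\mu K_O,\mu')$, and that $\mu K_O$ has mass $1-\mu(\psi_O)=G(\mu,\nu_O)/v_O$.

First, suppose that $v_O\ge n/3$, and that $G\mu=g+O(1)$ and $G\mu'=g'+O(1)$ on the obstacle, with $0\le g,g'\le n$. Then
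\begin{equation}\label{one}
a\mu(\psi_O)=a\Big(1-\frac g{v_O}\Big)+O(1),\qquad G_O(\mu,\mu')=G(\mu,\mu')-\frac{gg'}{v_O}+O(1).
\end{equation}
There is no error term if the two potentials are constant on the obstacle.

Second, let $O=\bigcup_iJ_{i,m'}$ with $m'\ge3m/4$, and suppose that $r\le m/2$ if $p=2$. Let $y_i$ be the centre of $J_{i,m'}$. Let $\Sigma$ be the $p\times p$ matrix with diagonal entries $v_{m'}$ and off-diagonal entries $G(y_1,y_2)$, so that $\|\Sigma^{-1}\|\le C/n$. Put $\mathbf g=(G\mu(y_i))_i$ and $\mathbf g'=(G\mu'(y_i))_i$. Let $\eta$ bound the oscillations of $G\mu$ and $G\mu'$ on each $J_{i,m'}$, and that of $G$ on $J_{1,m'}\times J_{2,m'}$. Since $G(\mu K_O,\mu_{i,m'})=G(\mu,\mu_{i,m'})$, the vector of masses $(\mu K_O(J_{i,m'}))_i$ equals $\Sigma^{-1}\mathbf g+O(\eta/n)$. Therefore
\begin{equation}\label{two}
a\mu(\psi_O)=a(1-\mathbf 1^{\top}\Sigma^{-1}\mathbf g)+O(\eta),\qquad
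G_O(\mu,\mu')=G(\mu,\mu')-\mathbf g^{\top}\Sigma^{-1}\mathbf g'+O(\eta).
\end{equation}
Finally, note that $G(\mu_{i,k},\mu_{i,k'})=v_{k\wedge k'}$ exactly.

\section{Barrier estimates}\label{sec:barrier}

For a family $x=(x_{i,k})$, set $\|x\|=\sup|x_{i,k}|/w_k$ and
\[
\Gamma_A(x)=\{x_{i,k}\ge-Aw_k\text{ whenever }j_k>A\},\qquad
\cG_A(x)=\{x_{i,k}\ge w_k^2-Aw_k\text{ for all }i,k\}.
\]
Both events increase with $A$, and $\cG_A\subset\Gamma_A$. An arc of generation $m$ is \emph{$A$-good} if $\cG_A(R)$ holds along its ancestors. The aim of this section is to bound the first two moments of the number of good vacant arcs.

\subsection{Gaussian estimates}

We treat two settings together. In the \emph{bridge setting}, $T=n$ and the \emph{standard process} is a Brownian bridge from $0$ to $0$ of length $n$. In the \emph{drift setting}, we put $m=j_k=\infty$ and $d_k=k+1$, and the standard process is a Brownian motion from $0$ with drift $1/T$, where $T\ge1$. Processes are sampled at the times $v_k$ that lie in their time interval. The first lemma is a version of classical estimates \cite{Bramson}.

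\begin{lemma}\label{lem:ballot}
Let $A\ge1$. Let $\bb$ be a Brownian motion with drift $1/T$ started at a time in $[0,A]$, or a Brownian bridge between a time in $[0,A]$ and a time in $[n-A,n]$. Assume that its prescribed values lie in $[-A,A]$. Then $\P(\Gamma_A(\bb))\le CA^C/T$ and, for $l\ge1$,
\[
\P\Big(\Gamma_A(\bb),\ \exists k:\ d_k\ge l,\ \min_{[v_k,v_{k+1}]}\bb\le2w_k^2\Big)\le CA^Cl^{-1/4}/T .
\]
\end{lemma}

\begin{proof}
Let $f(s)=2(1+s)^{1/4}-2+\varepsilon s$ with $0\le\varepsilon\le S^{-1/2}$. Let $\mathbf B$ be a three-dimensional Brownian motion and $\rho_s=|(x,0,0)+\mathbf B_s|$. By Girsanov's theorem and the $h$-transform, a Brownian motion started from $x>0$ stays above $-f$ on $[0,S]$ with probability at most
\[
\E\Big[\frac x{\rho_S}\exp\Big(f'(S)(\rho_S-x)+\int_0^S|f''(s)|(\rho_s-x)\,\dd s\Big)\Big]\le\frac{Cx}{\sqrt S}.
\]
We used the Cauchy--Schwarz inequality, with $\E[\rho_S^{-2}]\le1/S$, $\rho_s-x\le|\mathbf B_s|$, and the boundedness of $f'(S)\sqrt S+\int|f''(s)|\sqrt s\,\dd s$.

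Apply this with $S=T^2$ in the drift setting. For a bridge from $0$ to $0$ of any length $T$, apply it to the first and last thirds, whose joint law has bounded density with respect to two independent Brownian motions. We obtain, for $x\ge1$,
\begin{equation}\label{basic}
\P\big(\bb_s\ge-x-\operatorname{dist}(s,\text{endpoints})^{1/4}\text{ for all }s\big)\le Cx^2/T .
\end{equation}
This remains true if the constraint is only imposed on a grid of mesh at most $2$, at distance more than $x$ from the endpoints. Indeed, after multiplying $x$ by a constant, adding the missing grid points costs at most a factor $2$, by Slepian's inequality. Adding the intermediate times costs another factor $2$, because the bridges between grid points are independent of the grid values and $f$ has a factor $2$ to spare. Since $Aw_k\le A^2+w_k^2$, the first assertion follows.

For the second, we may assume $l\ge CA$. On $[v_k,v_{k+1}]$, the process deviates by more than $w_k^2$ from its linear interpolation with probability at most $2e^{-cw_k^4}$, independently of the grid values. It is thus enough to bound the sum over $d_k\ge l-1$ of $\P(\Gamma_A(\bb),\bb_{v_k}\le4w_k^2)$. Put $x=C(A^2+w_k^2)$. The value $\bb_{v_k}$ must lie in $[-x,x]$, and its density is at most $Cd_k^{-1/2}$. Given this value, \eqref{basic} applies before and after $v_k$. The $k$-th term is therefore at most $Cx^5d_k^{-3/2}/T\le CA^{10}d_k^{-5/4}/T$.
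\end{proof}

In the next lemma, the index set may contain finitely many extra indices, with weight $w=1$.

\begin{lemma}\label{lem:slepian}
Let $X,\tilde X$ be Gaussian families whose means and covariances differ by at most $\eta$, and let $N$ be an independent standard Gaussian variable. For $y\ge C\sqrt\eta$ and any thresholds $\tau$,
\[
\P(X\ge\tau)\le(1+C\eta/y^2)\,\P\big(\tilde X+(y+\eta+\sqrt\eta|N|)w\ge\tau\big).
\]
\end{lemma}

\begin{proof}
Add to the coordinates of $X$ independent centred Gaussian variables of variance at most $2\eta$, so that the variances become those of $\tilde X+\sqrt\eta N$. The latter family has larger covariances, so Slepian's inequality applies. The added variables all exceed $-yw$ with probability at least $1-C\eta/y^2$, independently of $X$.
\end{proof}

We say that $X$ is \emph{$D$-standard} if, on the indices with $j_k>D$, its means and covariances are within $D$ of those of $p$ independent standard processes, with parameters $T_1,\dots,T_p$. The two lemmas then give
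\begin{equation}\label{gauss}
\P(\Gamma_A(X))\le\frac{CA^C}{T_1\cdots T_p}\qquad\text{for }A\ge D\ge1 .
\end{equation}

\subsection{From the Gaussian field to the cloud}

Let $\cH_j$ be the Gaussian space generated by the restriction of $\phi'$ to $\bigcup_iJ_{i,m+1-j}$. It increases with $j$. A \emph{noise of size $M$} is a family $\upsilon$ such that each $\upsilon_{i,k}$ is quadratic either in $\phi$ or in $\cH_{j_k}$, with $\|\upsilon_{i,k}\|_2\le Md_k/j_k$. It satisfies
\begin{equation}\label{tail}
\P(|\upsilon_{i,k}|>yw_k)\le C\exp(-cyj_k^{1/40}/M).
\end{equation}
An obstacle is \emph{$D$-regular} if:
\begin{enumerate}
\item[(a)] $X$ is $D$-standard;
\item[(b)] for $j_k>j\ge D$, the projection of $X_{i,k}$ on $\cH_j$ has variance at most $Dj$;
\item[(c)] on the indices with $j_k>D$, $\zeta$ and $\zeta'$ are noises of size $D$.
\end{enumerate}

\begin{lemma}\label{lem:regular}
The obstacle $O$ is $CD^2$-regular in each of the following cases:
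\begin{enumerate}
\item[\emph{(i)}] $p=1$, $O$ lies within distance $2\delta_{k}$ of $J_1$ for some $k$ with $j_k\le D$, $v_O\ge n/3$ and $|v_O-n|\le D$;
\item[\emph{(ii)}] $p=2$, $O$ is as in \eqref{two}, and $r,j_{m'}\le D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), formula \eqref{one} gives (a) with constant $CD$. In case (ii), we use \eqref{two}. There $\Sigma^{-1}=n^{-1}\mathrm{Id}+O(D/n^2)$, and \eqref{osc} shows that $G(\mu_{1,k},\mu_{2,k'})$, the values of $G\mu_{1,k}$ on $J_{2,m'}$, and $\eta$ are all $O(D)$. This again gives (a) with constant $CD$. Then (c) follows from Lemma~\ref{lem:square}.

Condition (b) is trivial for $j>m/4$. Otherwise, let $O'$ be $O$ enlarged by $\bigcup_iJ_{i,m+1-j}$. The field $\phi'$ is the sum of independent fields with covariances $G_{O'}$ and $G_O-G_{O'}$, and the first one vanishes on these arcs. The variance in (b) is therefore at most $(G_O-G_{O'})(\mu_{i,k},\mu_{i,k})$. This is $O(j)$, by the same formulas applied to $O'$.
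\end{proof}

\begin{lemma}\label{lem:master}
Let $O$ be $D$-regular and $A\ge D\ge1$. Let $\Gamma$ be one of the events $\Gamma_A(X)$, $\Gamma_A(X+\zeta')$ and $\Gamma_A(R)$. If $j\ge1$ and $E$ belongs to $\sigma(\cH_j)$ or to $\sigma(\phi)$, then
\begin{equation}\label{master}
n^p\,\P_O(\Gamma\cap E)\le C(Aj)^C\,\P_O(E)^c .
\end{equation}
Consequently, for a noise $\upsilon$ of size $M$,
\begin{equation}\label{noise}
n^p\,\P_O\Big(\Gamma,\ \sup_{j_k>j}\frac{|\upsilon_{i,k}|}{w_k}>y\Big)\le CA^C\sum_{j'>j}j'^{\,C}\exp(-cyj'^{\,1/40}/M).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $A\le j\le m$. Norms are taken over the indices with $j_k>A$.

Let first $E\in\sigma(\cH_j)$. Let $\hat X$ be the projection of $X-\E X$ on $\cH_j$, restricted to the indices with $j_k>j$. The family $X-\hat X$ is $2j^2$-standard and independent of $\cH_j$. By \eqref{gauss},
\[
n^p\,\P(\Gamma_A(X)\mid\cH_j)\le C(j+\|\hat X\|)^C .
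\]
The moments of $\|\hat X\|/j$ are bounded, so the Cauchy--Schwarz inequality gives \eqref{master} for $\Gamma_A(X)$.

Next, let $j'$ be the largest among $j$ and the values $j_k$ such that $|\zeta'_{i,k}|>Aw_k$ for some $i$. On $\Gamma_A(X+\zeta')$, the event $\Gamma_{2j'}(X)$ holds. For $j_k>j$, the event $E\cap\{|\zeta'_{i,k}|>Aw_k\}$ belongs to $\sigma(\cH_{j_k})$, and its probability is at most $C\P(E)^{1/2}\exp(-cj_k^{1/40})$. Summing the previous bound over $j'$ proves \eqref{master} for $\Gamma_A(X+\zeta')$. So far only $\phi'$ has been used.

Recall that $R+\zeta=X+\zeta'$, that $\zeta$ is independent of $R$, and that $\P(\|\zeta\|>y)\le Ce^{-cy/A}$. Hence
\[
\P(\Gamma_A(R))\le2\,\P(\Gamma_{CA}(X+\zeta'))\le CA^Cn^{-p}.
\]
For $E\in\sigma(\phi)$, independence gives \eqref{master} for $\Gamma_A(R)$. Conditioning on $\phi$ gives it for $\Gamma_A(X+\zeta')\subset\Gamma_{A+\|\zeta\|}(R)$.

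Two cases remain. With $y=A\log(e/\P(E))$, they follow from the cases already treated, from \eqref{tail}, and from the inclusions
\begin{align*}
\Gamma_A(R)&\subset\Gamma_{A+y}(X+\zeta')\cup\big(\Gamma_A(R)\cap\{\|\zeta\|>y\}\big),\\
\Gamma_A(X)&\subset\Gamma_{A+y}(X+\zeta')\cup\big(\Gamma_A(X)\cap\{\|\zeta'\|>y\}\big).
\end{align*}
Finally, \eqref{noise} follows from \eqref{master}, \eqref{tail} and a union bound.
\end{proof}

\subsection{First and second moment bounds}

\begin{proposition}\label{prop:first}
Let $J$ be an arc of generation $m$. Uniformly in $|z|\le\log n$, we have $n\P_J(\Gamma_A(R))\le CA^C$ for $A\ge1$, and
\begin{equation}\label{repulsion}
\lim_{A\to\infty}\ \sup_m\ n\,\P_J\big(\Gamma_{A_0}(R)\setminus\cG_A(R)\big)=0\qquad\text{for every }A_0 .
\end{equation}
Moreover, $\liminf_mn\P_J(\cG_A(R))>0$ for $A$ large.
\end{proposition}

\begin{proof}
The obstacle $J$ is $C$-regular, which gives the first bound. By \eqref{one}, $X$ is a Brownian bridge of length $v_m$ with bounded endpoints. By \eqref{noise}, on $\Gamma_{A_0}(R)\cup\Gamma_{A_0}(X)$ we may assume that $\|R-X\|\le y$, at a cost that is small compared with $1/n$ when $y$ is large.

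Since $R_k\ge-\lambda_k/2$ always, on $\Gamma_{A_0}(R)$ the event $\cG_A(R)$ can only fail at an index with $d_k\ge l(A)$, where $l(A)\to\infty$. At such an index $X_k\le2w_k^2$, and $\Gamma_{A_0+y}(X)$ holds. Lemma~\ref{lem:ballot} gives \eqref{repulsion}.

Lastly, $\P(\Gamma_C(X))\ge c/n$ by the reflection principle. Hence $\P_J(\Gamma_{C+y}(R))\ge c/n$ for $y$ large, and we conclude with \eqref{repulsion}.
\end{proof}

Let $\mathcal B_A$ be the event that $R_I\ge-Aw_k$ for every arc $I$ of every generation $k\le m$.

\begin{proposition}\label{prop:global}
Fix $z$. Then $\lim_{A\to\infty}\liminf_m\P(\mathcal B_A)=1$. For $A\ge1$ and $i\ge0$,
\begin{equation}\label{count}
\E\big[\#\{\text{vacant arcs of generation }m+i\};\ \mathcal B_A\big]\le C(A+i)^Cb^{2i}.
\end{equation}
\end{proposition}

\begin{proof}
Let $I$ have generation $k$, and consider the obstacle $O=(\emptyset,\mu_I/(2(n-v_k)))$. The measure $\mu_I$ minimizes both terms of \eqref{energy}, so $v_O=n$. It follows that $\E[e^{-\theta R_I}]=e^{-\theta^2v_k/2}$, and that $\P_O$ is the law tilted by $e^{-\theta R_I}$.

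By Lemmas~\ref{lem:regular} and~\ref{lem:master}, the probability that $I$ violates its constraint while its strict ancestors do not is at most
\[
e^{-\theta Aw_k-\theta^2v_k/2}\min\big(1,C(Aj_k)^C/n\big).
\]
By \eqref{theta}, $b^ke^{-\theta^2v_k/2}\le C(k+1)$. Use the first term of the minimum for $k\le m/2$ and the second for $k>m/2$. This gives $\P(\mathcal B_A^c)\le C\sum_{d\ge1}(Ad)^C\exp(-Ad^{1/40})$, which tends to $0$.

Since $1/v\ge1/n-(v-n)/n^2$ and $u\le n^2$, an arc of generation $m+i$ is vacant with probability at most $Cnb^{i-m}$. It is a $C(1+i)^2$-regular obstacle for its ancestor in generation $m$. Given that it is vacant, $\mathcal B_A$ thus has probability at most $C(A+i)^C/n$.
\end{proof}

\begin{proposition}\label{prop:pairs}
Fix $A\ge1$, and let $J_1,J_2$ split at generation $r$. Uniformly in $|z|\le\log n$,
\[
\P(J_1\text{ and }J_2\text{ are vacant and $A$-good})\le C\,b^{r-2m}e^{-cw_r^2}\times
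\begin{cases}e^{2z}&\text{if }r\le m/2,\\e^z&\text{if }r>m/2.\end{cases}
\]
\end{proposition}

Note that at most $Cb^{2m-r}$ pairs split at generation $r$.

\begin{proof}
Let $O=J_1\cup J_2$, $d=d_r$ and $\rho=v_r$. If $r\le m/2$ we take $p=2$. Otherwise we take $p=1$ and only follow the ancestors of $J_1$. In both cases $O$ is $Cd^2$-regular. Let $S=S_{1,r}$. By \eqref{vpair} and \eqref{one},
\[
\sigma^2:=\operatorname{Var}S=\frac{\rho(n-\rho)}{n+\rho}+O(1)\le Cd,\qquad
0\le\E S=\lambda_r-\theta\sigma^2+O(1).
\]
Since $\zeta\ge Q/(2\lambda)$, we have $\zeta\ge-Cw$ with probability at least $1/2$, independently of $R$. So $\P_O(\cG_A(R))\le2\P(\cG)$, where $\cG=\cG_{A+C}(X+\zeta')$. We claim that
\begin{equation}\label{pairclaim}
\P(\cG)\le Cd^Cn^{-p}e^{-\theta^2\sigma^2/2-w_r^2/5}.
\end{equation}
For bounded $d$ this is Lemma~\ref{lem:master}. For large $d$, the event $\cG$ implies $S^2+Q'_{1,r}\ge\lambda_r^2+\lambda_rw_r^2$. Hence
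\[
Q'_{1,r}\ge\lambda_rw_r^2/2\qquad\text{or}\qquad|S-\E S|\ge\theta\sigma^2+w_r^2/5-C .
\]
By \eqref{master}, the first alternative contributes at most $Cj_r^Ce^{-cj_rw_r^2}n^{-p}$. This is enough, because $\sigma^2\le Cj_r$.

The second contributes at most $Ce^{-\theta^2\sigma^2/2-w_r^2/5}(\P^+(\cG)+\P^-(\cG))$, where $\P^\pm$ is the law of $\phi'$ tilted by $e^{\pm\theta S}$. This tilt is a Cameron--Martin shift of norm $\theta\sigma$. It preserves covariances, moves the relevant means by $O(d^2)$, and multiplies the $L^2$ norms of quadratic variables by at most $Cd$. Conditions (a)--(c) thus still hold, with $D=Cd^3$. The part of Lemma~\ref{lem:master} that involves only $\phi'$ gives $\P^\pm(\cG)\le Cd^Cn^{-p}$, and \eqref{pairclaim} follows.

It remains to multiply by $e^{-u/v_O}$. We have
\[
\frac u{v_O}+\frac{\theta^2\sigma^2}2=\frac{\theta^2}2\cdot\frac{2n^2+\rho(n-\rho)}{n+\rho}+O(1)=\frac{\theta^2}2(2n-\rho)+O(1).
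\]
The probability in the statement is therefore at most $Cd^Ce^{-w_r^2/5}e^{\rho-2n}(ne^z)^{2-\rho/n}n^{-p}$. We conclude by noting that $ne^z\ge1$, and that $(ne^z)^{1-\rho/n}\le Cd^2$ when $r>m/2$, by \eqref{theta}.
\end{proof}

\section{A law of large numbers for the clusters of vacant arcs}\label{sec:lln}

In this section $z=\log n$. Let $h$ be a centred Gaussian field with covariance $G$. It is the sum of a standard Gaussian constant $h(1)$ and an independent field $h_0$ with covariance $-\log|e^{ix}-e^{iy}|$. By Lemma~\ref{lem:iso} without obstacle, the field
\[
h_m(f)=\frac1{2a}\Big(\Lambda(f)-a^2\int f\Big)
\]
converges to $h$ in finite-dimensional distributions. For a fixed arc $I$, the variable $R_I$ then converges to $R^\infty_I=h(\mu_I)+\sqrt2v_I$.

For $0<\gamma<\sqrt2$, let $M_\gamma$ be the multiplicative chaos $e^{-\gamma h-\gamma^2\E[h^2]/2}\dd x$; see \cite{RV}. Let $M_\gamma^A$ be the mass it gives to the points $x$ such that $\cG_A(R^\infty)$ holds, in the drift setting, along the arcs containing $x$. We shall use the following result of Remy \cite[Theorem 1.1]{Remy}, written in our normalization:
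\begin{equation}\label{remy}
\text{the total mass of the $\gamma$-chaos of $h_0$ has the law of }\ \mathbf e^{-\gamma^2/2}/\Gamma(1-\gamma^2/2).
\end{equation}

Fix $k_0\ge1$. A \emph{block} is an arc of generation $m-k_0$. Its \emph{pattern} is the subset of $\{1,\dots,b^{k_0}\}$ listing its vacant subarcs of generation $m$, and its \emph{leader} is the first of them. For a non-empty pattern $\pp$, let $N^A(\pp)$ be the number of blocks with pattern $\pp$ and an $A$-good leader.

\begin{theorem}\label{thm:lln}
For Lebesgue-almost every $A>3$, the following holds.
\begin{enumerate}
\item[\emph{(i)}] As $\gamma\uparrow\sqrt2$, $M^A_\gamma/(\sqrt2-\gamma)$ converges in $L^2$ to a variable $Z^A$.
\item[\emph{(ii)}] For all $k_0$ and $\pp$ there is a constant $c(A,\pp)\in[0,\infty)$ such that
\[
\big(h_m,N^A(\pp)/n\big)\cvd\big(h,c(A,\pp)Z^A\big).
\]
\end{enumerate}
As $A\to\infty$, $Z^A$ increases to $Z=\sqrt2\,e^{-1-\sqrt2h(1)}/\mathbf e$, where $\mathbf e$ is a function of $h_0$ with the standard exponential law.
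\end{theorem}

The proof requires sharp one-point and two-point asymptotics, which we establish first.

\subsection{Preliminaries: the two ends of a profile}

Fix distinct points $x_1,\dots,x_p$ that are not $b$-adic, a finite family $\cI$ of $b$-adic arcs, and reals $\tau=(\tau_I)_{I\in\cI}$. Constants may now depend on these data. We treat the arcs of $\cI$ as extra indices of weight one, and include in $\cG_A(x)$ the constraints $x_I\ge\tau_I-A$.

\smallskip
\emph{In the drift setting}, let $\gamma_i=\sqrt2-1/T_i$. Let $X$ be the family $R^\infty$, on $\cI$ and along the arcs containing the points $x_i$, computed for the shifted field $h-\sum_i\gamma_iG(\cdot,x_i)$. Limits are taken as all $T_i\to\infty$.

\smallskip
\emph{In the bridge setting}, choose the arcs $J_i$ independently, with $J_i$ uniform among the arcs of generation $m$ whose ancestor in generation $\lfloor m/2\rfloor$ contains $x_i$. Probabilities are averaged over this choice. Fix integers $j^*>j_*>k_0$, and set
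\[
m'=m+1-j_*,\qquad U=\bigcup_iJ_i,\qquad V=\bigcup_iJ_{i,m'} .
\]
Under $\P_U$, the cloud is the union of two independent parts. The pieces avoiding $V$ have law $\P_V$; we denote by $R^V,X,\zeta,\zeta'$ the associated families. The \emph{local pieces} are those that hit $V$, and we write $\Lambda^\loc$ for their occupation field. Thus
\[
R=R^V+\chi,\qquad\chi_I=\Lambda^\loc(\mu_I)/(2\lambda_k).
\]
Note that $X_{i,k}=-\lambda_k$ for $k\ge m'$. Limits are taken as $m\to\infty$.

\smallskip
In both settings we compare $X$ with a simpler family $X^{(l)}$. Set
\[
X^\infty_I=R^\infty_I-\sqrt2\sum_iG\mu_I(x_i),
\]
and write $X^\infty_{i,k}$ for its values along the arcs containing $x_i$. The family $X^{(l)}$ coincides with $X^\infty$ on $\cI$ and for $k\le l$. After time $v_l$, its $p$ branches evolve independently. In the drift setting they are Brownian motions with drifts $1/T_i$. In the bridge setting they are bridges that reach $-\lambda_{m'}$ at time $v_{m'}$, and they equal $-\lambda_k$ for $k\ge m'$.

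\begin{lemma}\label{lem:macro}
In both settings, the means and covariances of $X$ and $X^{(l)}$ differ by at most $\eta_l+o(1)$, uniformly in the indices, where $\eta_l\to0$ as $l\to\infty$.
\end{lemma}

\begin{proof}
Each branch of $X^\infty$ has covariance $v_{k\wedge k'}$. The potentials of the arcs of $\cI$ and of the other branch are equicontinuous at $x_i$. Therefore, replacing the increments of $X^\infty$ after generation $l$ by independent centred ones changes means and covariances by a quantity that tends to $0$ uniformly. In the drift setting $X_{i,k}=X^\infty_{i,k}+v_k/T_i+o(1)$ and $X_I=X^\infty_I+o(1)$, so we are done.

In the bridge setting, apply \eqref{two} with $\eta=o(1)$ and
\[
\Sigma^{-1}=v_{m'}^{-1}\mathrm{Id}-v_{m'}^{-2}(\Sigma-v_{m'}\mathrm{Id})+O(n^{-3}).
\]
Up to $o(1)$, this gives the means and covariances of the variables $X^\infty_I$, $I\in\cI$, and
\[
X^\infty_{i,k}-\frac{v_k}{v_{m'}}\big(X^\infty_{i,m'}+\lambda_{m'}\big),\qquad k\le m'.
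\]
These variables have bounded covariances with each $X^\infty_{i,m'}$. Hence, for fixed $l$, replacing $v_k/v_{m'}$ by $(v_k-v_l)_+/(v_{m'}-v_l)$ changes means and covariances by $O(1/n)$. Replacing the increments as above then produces $X^{(l)}$.
\end{proof}

The \emph{local datum} of $J_i$ consists of its position in its block, the pattern of that block, and $(\chi_{i,k})_{j_k\le j^*}$. It depends only on the arcs $J_i$ and the local pieces.

\begin{lemma}\label{lem:micro}
\begin{enumerate}
\item[\emph{(i)}] For every $q\ge1$, $\|\chi_{i,k}\|_q\le C_qj_*$. For a fixed arc $I$, $\E_U[\chi_I]\to0$.
\item[\emph{(ii)}] The $p$ local data converge in law to independent copies of a datum whose law depends only on $b,k_0,j_*,j^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cumulants of $\Lambda^\loc(\mu_{i,k})$ are the differences of \eqref{cumulant} for $U$ and for $V$. Work in $L^2(\mu_{i,k})$. By \eqref{flat} and \eqref{two}, the functions $a\psi_U,a\psi_V$ and the operators $G_U,G_V$ have norms at most $Cj_k$. The differences $a(\psi_U-\psi_V)$ and $G_U-G_V$ have norms at most $Cj_*$. The $q$-th cumulant is thus at most $C_qj_*j_k^q$. For fixed $I$, the mean of $\Lambda^\loc(\mu_I)$ is at most $2a^2\mu_I(\psi_U-\psi_V)$, which is $o(a)$ by \eqref{two}.

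(ii) The relative positions of the arcs $J_{i,k}$ with $j_k\le j^*$ are uniform on a finite set, and independent for different $i$. Condition on them. Consider an obstacle $O$ made of one part $O_i$ near each $J_i$, whose shape is fixed once $J_i$ is rescaled to $[0,1]$. In rescaled coordinates, $G(x,y)=n-\log|x-y|+\mathrm{const}+o(1)$ uniformly. The equilibrium densities are $1+o(1)$ times arcsine densities, and the second term of \eqref{energy} is invariant under rescaling. So $v_{O_i}=n+\varkappa(O_i)+o(1)$, where $\varkappa$ depends only on the shape. Optimizing the masses of the parts in \eqref{energy} yields
\begin{equation}\label{additive}
\frac u{v_O}=\frac{pu}n-\sum_i\varkappa(O_i)-2G(x_1,x_2)\mathbf 1_{\{p=2\}}+o(1).
\end{equation}
Let $U'\supset U$ be a union of arcs of generation $m$ in the blocks of the $J_i$. Let $F$ be a non-negative combination of the $\mu_{i,k}$ with $j_k\le j^*$. By independence and Lemma~\ref{lem:void},
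\[
\E_U\big[e^{-\Lambda^\loc(F)};U'\text{ vacant}\big]=\exp\Big(-\frac u{v_{(U',F)}}+\frac u{v_U}+\frac u{v_{(V,F)}}-\frac u{v_V}\Big).
\]
By \eqref{additive}, this converges to a product over $i$ of factors that depend only on the shapes. We conclude by inclusion--exclusion and the tightness given by (i).
\end{proof}

\subsection{Sharp barrier probabilities}

Let $\mathcal L_\pp$ be the event that each $J_i$ is the leader of a block with pattern $\pp$.

\begin{proposition}\label{prop:sharp}
There are finite measurable functions $\Theta_p(A;x,\tau)$ and $\kappa(A,\pp)$, non-decreasing in $A$, such that at every $A>3$ where both are continuous,
\begin{align*}
T_1\cdots T_p\,\P(\cG_A(X))&\longrightarrow\Theta_p(A;x,\tau)&&\text{in the drift setting,}\\
n^p\,\P_U(\cG_A(R)\cap\mathcal L_\pp)&\longrightarrow\Theta_p(A;x,\tau)\,\kappa(A,\pp)^p&&\text{in the bridge setting.}
\end{align*}
The function $\kappa$ does not depend on $p,x,\cI,\tau$.
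\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$. In the bridge setting, call an event \emph{negligible} if $n^p$ times its probability vanishes when we let $m$, $l$, $j^*$ and $j_*$ tend to infinity, in this order.

\smallskip
\emph{Step 1: from $R$ to $X$.} Define $\Phi(X)$ by
\[
\Phi(X)_{i,k}=\chi_{i,k}+\frac{(\lambda_k+X_{i,k})_+^2-\lambda_k^2}{2\lambda_k}\qquad\text{if }j_k\le j^*,
\]
and $\Phi(X)=X$ at all other indices. We show that
\begin{equation}\label{neg}
\big(\cG_A(R)\cup\cG_A(\Phi(X))\big)\cap\{\|R-\Phi(X)\|>\eta\}\quad\text{is negligible.}
\end{equation}
Let $A'=C(A+j_*+\|\chi\|)^2$. By Lemma~\ref{lem:micro}, its moments are polynomial in $j_*$. We have $\cG_A(R)\subset\Gamma_{A'}(R^V)$. We also have $\cG_A(\Phi(X))\subset\Gamma_{A'}(X)$, because $\sqrt{\lambda^2-2\lambda y}\ge\lambda-2y$ for $0\le2y\le\lambda$. The obstacle $V$ is $Cj_*^2$-regular. We may thus apply Lemma~\ref{lem:master} conditionally on the local pieces. There are four kinds of indices.
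\begin{itemize}
\item If $j_k\le j_*$, then $R=\Phi(X)$.
\item If $j_*<j_k\le j^*$, then $|R-\Phi(X)|\le(\phi'(\mu_{i,k})^2+|Q'|)/(2\lambda_k)+|\zeta|$. Since $G_V\le G_U$, these are noises whose size is bounded independently of $j_*$. By \eqref{noise}, they contribute at most $Cj_*^C\sum_{j>j_*}j^C\exp(-c\eta j^{1/40})$.
\item If $j_k>j^*$, then $|R-X|\le|\zeta|+|\zeta'|+\chi$. The first two terms are noises of size $Cj_*^2$, and their contribution vanishes as $j^*\to\infty$. By Lemma~\ref{lem:micro}(i) with $q=80$,
\[
\limsup_m\P\Big(\sup_{j_k>j^*}\chi_{i,k}/w_k>\eta/3\Big)\le C(j_*/\eta)^{80}/j^* .
\]
We conclude for $\chi$ with the Cauchy--Schwarz inequality.
\item If $I\in\cI$, then $\chi_I\to0$ in probability, and it is handled in the same way. The variables $\zeta_I,\zeta_I'$ have $L^2$ norm $O(1/n)$, so they exceed $\eta/3$ with exponentially small probability.
\end{itemize}
This proves \eqref{neg}.

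\smallskip
\emph{Step 2: from $X$ to $X^{(l)}$.} Take $X^{(l)}$ independent of the local data. Given the arcs $J_i$ and the local pieces, $\cG_A(\Phi(X))$ has the form $\{X\ge\tau^A\}$, with thresholds in $[-\infty,\infty)$. Below these thresholds, each coordinate of $\Phi$ has slope at most $C$. So $x+yw\ge\tau^A$ implies $x\ge\tau^{A+Cy}$ for $y\ge0$.

Apply Lemmas~\ref{lem:slepian} and~\ref{lem:macro} with $y=\eta_l^{1/4}$, and use \eqref{gauss} to discard the large values of $|N|$. We find that each of $\P(\cG_A(\Phi(X))\cap\mathcal L_\pp)$ and $\P(\cG_A(\Phi(X^{(l)}))\cap\mathcal L_\pp)$ is at most the other one taken at $A+\eta$, up to a negligible error. The same holds in the drift setting, without $\Phi$ and $\mathcal L_\pp$.

\smallskip
\emph{Step 3: computation for $X^{(l)}$.} Let $l'>l+j^*$. Keep the constraints on $\cI$ and those with $d_k\le l'$. Replace the others by the requirement that the continuous branches stay positive between the times $v_{l'-1}$ and $v_{m+1-l'}$, or after $v_{l'-1}$ in the drift setting. Given the values on $\cI$ and up to generation $l$, the branches are independent. Lemma~\ref{lem:ballot} then shows that the probability changes by at most $C(A,l,j^*)\,l'^{-1/4}/(T_1\cdots T_p)$.

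A branch with values $y,y'>0$ at these two times stays positive with probability
\[
1-e^{-2yy'/(n-O(l'))}\quad\text{(bridge)},\qquad1-e^{-2y/T_i}\quad\text{(drift)}.
\]
In the limit, the initial values follow driftless Brownian motions after time $v_l$. The final values, read backwards from $v_{m'}$, become independent Brownian motions, independent of the initial values and of the local data.

By Lemma~\ref{lem:micro}(ii) and uniform integrability, $T_1\cdots T_p$ times the modified probability converges. The limit is $\Theta^{l,l'}(A)$ in the drift setting and $\Theta^{l,l'}(A)\,\kappa^{j_*,j^*,l'}(A)^p$ in the bridge setting. Here $\Theta^{l,l'}$ is the limiting expectation of $\prod_i2(y_i)_+$ on the event that the initial constraints hold. Likewise, $\kappa^{j_*,j^*,l'}$ is the limiting expectation of $(y')_+$ for one branch, on the event that the final constraints and $\mathcal L_\pp$ hold. As $\Phi$ is continuous, this is valid for all $A$ outside a countable set.

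\smallskip
\emph{Step 4: conclusion.} In the drift setting, $\Theta^{l,l'}$ approximates, within $O(l'^{-1/4})$, a quantity that does not depend on $l'$. It therefore has a limit $\Theta^l$. Set
\[
\Theta_p=\limsup_l\Theta^l,\qquad\kappa=\limsup_{j_*}\,\limsup_{j^*}\,\limsup_{l'}\,\kappa^{j_*,j^*,l'} .
\]
Steps 1--3 show that the limit points of $n^p\P_U(\cG_A(R)\cap\mathcal L_\pp)$ lie between the values of $\Theta_p\kappa^p$ at $A-2\eta$ and at $A+2\eta$, for all $\eta$ outside a countable set. The same holds with $\Theta_p$ in the drift setting.

By \eqref{gauss}, $\Theta_p$ is finite. For $\cI=\emptyset$ and $A$ large, $\Theta_1>0$: the standard process stays above $-1$ with probability $1-e^{-2/T}$, and Lemma~\ref{lem:ballot} applies. Proposition~\ref{prop:first} then shows that $\kappa$ is finite. It remains to let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lln}}

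By Fubini's theorem, for almost every $A$, Proposition~\ref{prop:sharp} applies to all $k_0,\pp,\cI$ and almost all $(x,\tau)$. Fix such an $A$. We write $\Theta_2(A;x)$ when $\cI=\emptyset$.

\begin{proof}[Proof of (i) and identification of $Z$]
By Girsanov's formula for the chaos,
\[
\E[M^A_{\gamma_1}M^A_{\gamma_2}]=\iint e^{\gamma_1\gamma_2G(x_1,x_2)}\,\P(\cG_A(X))\,\dd x_1\dd x_2 .
\]
Suppose that $x_1,x_2$ split at generation $r$, and let $\vartheta=\gamma_1+\gamma_2-\sqrt2$. Then $X_{1,r}$ has mean $-\vartheta v_r+O(1)$ and variance $v_r$. After tilting by $e^{\vartheta X_{1,r}}$, the family $X$ is $C(r+1)$-standard, with $C$ independent of $x$. By \eqref{gauss},
\[
T_1T_2\,\P(\cG_A(X))\le C\exp(-\vartheta^2v_r/2-cw_r^2).
\]
Moreover $\gamma_1\gamma_2-\vartheta^2/2=1-(T_1^{-2}+T_2^{-2})/2\le1$. Dominated convergence therefore applies, and $T_1T_2\E[M^A_{\gamma_1}M^A_{\gamma_2}]$ converges as $T_1,T_2\to\infty$. This is the Cauchy criterion in $L^2$. The limit satisfies
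\begin{equation}\label{moments}
\E[(Z^A)^2]=\iint e^{2G}\,\Theta_2(A;x)\,\dd x,\qquad
\E\big[Z^A;\,R_I^\infty\ge\tau_I-A\ \ \forall I\in\cI\big]=\int\Theta_1(A;x,\tau)\,\dd x,
\end{equation}
the second identity holding for almost all $\tau$, by the one-point Girsanov formula.

For an arc $I$ of generation $k$, $\P(R_I^\infty<-A_0w_k)\le\exp(-v_k-\sqrt2A_0w_k)$. So no arc has this property, with probability tending to one as $A_0\to\infty$. On that event, the mass of $M_\gamma$ not counted in $M^A_\gamma$ has expectation at most $\P(\Gamma_{A_0}(\bb)\setminus\cG_A(\bb))$, where $\bb$ is the standard process. By Lemma~\ref{lem:ballot}, $T$ times this probability tends to $0$ as $A\to\infty$, uniformly in $T$.

The total mass of $M_\gamma/(\sqrt2-\gamma)$ thus converges in probability to $Z=\sup_AZ^A$. Now $M_\gamma$ is $e^{-\gamma h(1)-\gamma^2/2}$ times the chaos of $-h_0$, and $1/\Gamma(1-\gamma^2/2)\sim\sqrt2(\sqrt2-\gamma)$. The formula for $Z$ follows from \eqref{remy}.
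\end{proof}

\begin{proof}[Proof of (ii)]
By Lemma~\ref{lem:void}, $b^m\P(J\text{ vacant})\sim c_0n^2$ for some $c_0>0$. By \eqref{additive},
\[
b^{2m}\,\P(J_1\cup J_2\text{ vacant})\sim c_0^2n^4e^{2G(x_1,x_2)} .
\]
Set $c(A,\pp)=c_0\kappa(A,\pp)$ and $N_m=N^A(\pp)/n$. Write the first two moments of $N_m$ as sums over leaders, that is, as integrals over $x$. Propositions~\ref{prop:sharp} and~\ref{prop:first} give, for almost all $\tau$,
\[
\E\big[N_m;\,R_I\ge\tau_I-A\ \ \forall I\in\cI\big]\longrightarrow c(A,\pp)\int\Theta_1(A;x,\tau)\,\dd x .
\]
In $\E[N_m^2]$, the diagonal contributes $O(1/n)$. By Proposition~\ref{prop:pairs}, the pairs that split after generation $r_0$ contribute at most $C\sum_{r>r_0}\exp(-cr^{1/20})+C/n$. For the other pairs, the same proposition justifies dominated convergence. By \eqref{moments}, $\E[N_m^2]\to c(A,\pp)^2\,\E[(Z^A)^2]$.

Let $(h,N)$ be a limit point of $(h_m,N_m)$. The variables $R^\infty_I$ generate $\sigma(h)$. Indeed, for continuous $f$ and points $x_I\in I$, the sums $b^{-k}\sum_If(x_I)\mu_I$ over generation $k$ converge to $f$ weakly in $L^{3/2}$, hence in energy. The first moments thus give $\E[N\mid h]=c(A,\pp)Z^A$. By Fatou's lemma, $\E[N^2]\le c(A,\pp)^2\,\E[(Z^A)^2]$. Hence $N=c(A,\pp)Z^A$.
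\end{proof}

\section{Asymptotics of the gaps and of the convex hull}\label{sec:hull}

We now return to the Brownian motion at time $t$. We consider sequences $m,t\to\infty$ such that
\begin{equation}\label{regime}
\delta_m/\epsilon_t\longrightarrow\delta\in(0,\infty).
\end{equation}
Then $n=\sqrt{t/2}+\frac14\log t+O(1)$. If $z_t$ is defined by $u(z_t)=t/2$, a direct expansion shows that $e^{z_t}$ converges to a constant multiple of $\delta^{-2}$.

\subsection{The disappearance of the last clusters}

A \emph{run} is a maximal sequence of consecutive arcs of generation $m$ that are disjoint from $C_t$. Let $\mathcal R_{m,t}$ be the point measure of the cardinalities of the runs.

A \emph{test function} is a continuous $\varphi:[0,\infty]\to[0,\infty)$ that vanishes near $0$. We call $\Psi$ an \emph{exponent} if, for every $s>0$, $e^{-s\Psi}$ is the Laplace functional of a point process on $(0,\infty]$. By the continuity theorem \cite[Chapter 4]{Kallenberg}, a pointwise limit $\Psi$ of exponents is an exponent, provided that $\Psi(\varepsilon\varphi)\to0$ as $\varepsilon\to0$ for all $\varphi$.

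\begin{proposition}\label{prop:runs}
There is an exponent $\Psi_b$ such that, under \eqref{regime} and for all test functions $\varphi$,
\[
\E\big[e^{-\langle\mathcal R_{m,t},\varphi\rangle}\big]\longrightarrow\E\big[e^{-W\delta^{-2}\Psi_b(\varphi)}\big].
\]
\end{proposition}

\begin{proof}
Fix $\eta>0$ and assume $\delta\in[\eta,1/\eta]$. We shall choose $z_0$, $A$ and $k_0$ in this order, depending only on $\eta$. An event is \emph{likely} if its probability is at least $1-C\eta$ for large $m$. Let $u_1=u(\log n)$. Good arcs, patterns, leaders and $h_m$ refer to the cloud at level $u_1$.

\smallskip
\emph{Step 1: the clock.} Let $\sigma$ be the time at which the last piece of this cloud ends. Let $\mathcal F$ be generated by this cloud and by $B$ up to time $\sigma$. By excursion theory, the pieces with label larger than $u_1$ form a Poisson process independent of $\mathcal F$. Define the $\mathcal F$-measurable levels
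\[
u_*=u_1+(t-\sigma)/2=:u(z_*),\qquad u_\pm=u_*\pm n^{7/8}.
\]
We have $L_\sigma=\Lambda(1)=2u_1+2ah_m(1)$. By \eqref{ito} and Doob's inequality,
\[
t-\sigma=2n\log n+O_\P(n),\qquad L_t-L_\sigma=t-\sigma+O_\P(n^{3/4}).
\]
Pieces have mean duration $2$. So, with probability tending to one, $L_t$ lies strictly between the total durations of the clouds at levels $u_-$ and $u_+$. Moreover,
\[
z_*=z_t+\sqrt2\,h_m(1)+\frac{t-L_t}{2n}+o_\P(1).
\]
The martingale central limit theorem applies jointly to the stochastic integrals in \eqref{ito}. By the ergodic theorem, the first one has bracket $\int_0^t|B_s|^2\dd s\sim t/2\sim n^2$. Its brackets with the others are $\int_0^tB_s^k\,\dd s=o(t)$. Thus, along subsequences, $(h_m,(t-L_t)/n)$ converges to a pair $(h,\cN)$ in which $\cN$ is standard Gaussian and independent of $h_0$.

By Theorem~\ref{thm:lln}, jointly for all patterns,
\begin{equation}\label{intensity}
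e^{z_*}N^A(\pp)/n\ \cvd\ c'(A,\pp)\,\delta^{-2}\,W\,Z^A/Z
\end{equation}
for some constants $c'(A,\pp)$. The factor $e^{\sqrt2h(1)}$ has cancelled against the corresponding factor of $Z$. Choose $z_0$ so that $|z_*|\le z_0-1$ is likely, and put $u_0=u(z_0)$. On that event, $u_1\le u_0\le u_-\le u_+\le u_1+2n\log n$.

\smallskip
\emph{Step 2: the vacant arcs are good.} By Proposition~\ref{prop:global}, it is likely that $\mathcal B_{A_0}$ holds at level $u_0$ and that at most $N_0$ arcs of generation $m$ are vacant at that level, for suitable $A_0$ and $N_0$.

Condition on an arc $J$ being vacant at level $u_0$. The pieces with label in $(u_1,u_0]$ then form an independent cloud of law $\P_J$, with parameter $\tilde a^2=2(u_0-u_1)\le2n\log n$ and occupation field $\tilde\Lambda$. Along the ancestors of $J$, put
\[
\tilde\chi_k=\frac{\tilde\Lambda(\mu_k)-\tilde a^2(1-v_k/n)^2}{2\lambda_k}.
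\]
By Lemma~\ref{lem:square} and \eqref{one}, $\tilde\chi_k$ is a difference of two quadratic variables with $L^2$ norm at most
\[
C\Big(1+\sqrt{d_k\log n/n}\Big)\le C\sqrt{\log(1+d_k)} .
\]
So $\|\tilde\chi\|$ has bounded moments. On $\mathcal B_{A_0}$, the profile of $J$ at level $u_1$ satisfies $\Gamma_{2A_0+\|\tilde\chi\|}(R)$.

The mean number of vacant arcs at level $u_0$ is $O(n)$. By Proposition~\ref{prop:first}, applied conditionally on $\tilde\chi$, it is therefore likely that all of them are $A$-good, if $A$ is large. We choose $A$ as in Theorem~\ref{thm:lln}, and such that $\P(Z^A/Z<1-\eta)\le\eta$.

\smallskip
\emph{Step 3: blocks survive or disappear as a whole.} By rotation invariance, if $k_0$ is large it is likely that no arc vacant at level $u_0$ is the first or last of its block. Runs are then contained in blocks.

The mean number of $A$-good arcs vacant at level $u_0$ is bounded. For such an arc $J$, consider the pieces with label in $(u_1,u_1+2n\log n]$ that hit its block but not $J$. Their mean number is
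\[
2n\log n\,\big(v_{m-k_0}^{-1}-v_m^{-1}\big)\longrightarrow0 .
\]
So it is likely that no such piece exists, for any of these arcs.

Let $\mathcal K$ be the set of blocks with a non-empty pattern and an $A$-good leader. Say that a block \emph{survives} until $u$ if no piece with label in $(u_1,u]$ hits it. Suppose that the above events hold and that $J$ is vacant at a level $u\in[u_-,u_+]$. Then its block survives until $u$, so the leader is vacant at level $u_0$, hence good. The arcs vacant at level $u$ are thus exactly those listed in the patterns of the blocks of $\mathcal K$ that survive until $u$.

Given $\mathcal F$, a block survives until $u_\pm$ with probability
\[
\varpi_\pm=\exp\big(-(u_\pm-u_1)/v_{m-k_0}\big)=(1+o(1))\,e^{z_*}/n .
\]
Since $\#\mathcal K/n$ is tight, it is likely that the same blocks of $\mathcal K$ survive until $u_-$ and $u_+$. Hence it is likely that
\begin{equation}\label{same}
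\text{an arc of generation $m$ misses $C_t$}\iff\text{it is vacant at level }u_-\iff\text{it is vacant at level }u_+ .
\end{equation}

\smallskip
\emph{Step 4: Poisson approximation.} For a pattern $\pp$, let $f(\pp)=1-e^{-\sum\varphi}$, where $\varphi$ is summed over the cardinalities of the runs of $\pp$. For $K\in\mathcal K$ with pattern $\pp$, let $Y_K=f(\pp)$ if $K$ survives until $u_-$, and $Y_K=0$ otherwise.

Given $\mathcal F$, the $Y_K$ are decreasing functions of a Poisson process. The Harris--FKG inequality \cite[Chapter 20]{LP} then yields the following inequality of Newman's type \cite{Newman}:
\[
0\le\E\Big[\prod_K(1-Y_K)\Bigm|\mathcal F\Big]-\prod_K\big(1-\E[Y_K\mid\mathcal F]\big)\le\sum_{K\ne K'}\operatorname{Cov}(Y_K,Y_{K'}\mid\mathcal F).
\]
It is proved by induction, since $\sum y_K+\prod(1-y_K)$ is non-decreasing in each $y_K\in[0,1]$.

Suppose that the leaders of $K$ and $K'$ split at generation $r$. If $r\le m/2$, then by \eqref{vpair} the covariance is at most $\varpi_-^2(n^{C(r+k_0)/n}-1)$. If $r>m/2$, it is at most $\varpi_-$, and at most a fraction $Cb^{j_r-k_0}$ of the pairs splitting at $r$ lie in different blocks. By Proposition~\ref{prop:pairs}, the expectation of the sum of covariances on $\{|z_*|\le z_0\}$ is at most
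\[
C\sum_{r\le m/2}e^{-cr^{1/20}}\big(n^{C(r+k_0)/n}-1\big)+C\sum_{j\ge1}e^{-cj^{1/20}}\min(1,b^{j-k_0}),
\]
with constants independent of $k_0$. The first sum tends to $0$, by \eqref{theta} and dominated convergence. The second is at most $\eta$ if $k_0$ is large.

Set $\Psi^\eta(\varphi)=\sum_\pp c'(A,\pp)f(\pp)$, which is the exponent of a compound Poisson process. With \eqref{intensity}, we have shown that
\[
\limsup\Big|\E\big[e^{-\langle\mathcal R_{m,t},\varphi\rangle}\big]-\E\big[e^{-W\delta^{-2}\Psi^\eta(\varphi)}\big]\Big|\le C\eta .
\]
The map $s\mapsto\E[e^{-sW}]$ is a homeomorphism from $[0,\infty]$ onto $[0,1]$. Taking $\delta=1$, we see that $\Psi^\eta(\varphi)$ has a limit $\Psi_b(\varphi)$ as $\eta\to0$. The stated convergence follows for all $\delta$. The number of runs is tight by Step~2, so $\Psi_b$ is finite and is an exponent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:faces} (i) and (ii)}\label{sec:gaps}

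Assume \eqref{regime}. A gap with length in $(2\delta_{m+i},2\delta_{m+i-1}]$ contains an arc of generation $m+i$, and it is likely that all such arcs are vacant at level $u_0$. By Proposition~\ref{prop:global}, $\ell_1(t)/\epsilon_t$ is tight, and so is the number of gaps longer than $x\epsilon_t$, for each $x>0$. Since $\sum_i(A+i)^Cb^{(2-q)i}<\infty$ for $q>2$, the bound \eqref{count} also gives
\begin{equation}\label{small}
\lim_{x\to0}\ \limsup_{t\to\infty}\ \P\Big(\sum_i\min(\ell_i(t)/\epsilon_t,x)^q>\eta\Big)=0\qquad\text{for all }\eta>0 .
\end{equation}

Each gap of length $\ell>2\delta_{m+i}$ contains exactly one run of generation $m+i$, whose length is at least $\ell-2\delta_{m+i}$. Apply Proposition~\ref{prop:runs} in generation $m+i$, and let $i\to\infty$. Under \eqref{regime}, we get
\[
\E\big[e^{-\sum_i\varphi(\ell_i(t)/\epsilon_t)}\big]\longrightarrow\E\big[e^{-W\Psi_{b,\delta}(\varphi)}\big],\qquad
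\Psi_{b,\delta}(\varphi)=\lim_{i\to\infty}\frac{\Psi_b(\varphi(\delta b^{-i}\,\cdot))}{(\delta b^{-i})^2}.
\]
As at the end of the previous proof, the last limit exists and is an exponent.

The ratio $\log2/\log3$ is irrational and $\epsilon_t$ is continuous in $t$. For any $\delta,\delta'>0$, there is thus a sequence of times satisfying \eqref{regime} with $\delta$ in base $2$ and with $\delta'$ in base $3$. Therefore $\Psi_{2,\delta}=\Psi_{3,\delta'}$, and all these exponents are equal to a single one, $\Psi$. Every sequence of times has a subsequence satisfying \eqref{regime}, so the convergence holds as $t\to\infty$. The formula for $\Psi_{b,\delta}$ gives $\Psi_{b,\delta}(\varphi(s\,\cdot))=s^2\Psi_{b,s\delta}(\varphi)$. This proves (ii) for test functions, hence in general.

Let $\xi$ be the ranked atoms of a point process with Laplace functional $e^{-\Psi}$. Since $\ell_1(t)/\epsilon_t$ is tight, none of them is infinite. By (ii), $\sqrt W\xi$ has Laplace functional $\E[e^{-W\Psi}]$. So $\ell(t)/\epsilon_t$ converges to $\sqrt W\xi$ in finite-dimensional distributions. By \eqref{small}, $\xi$ belongs to $\ell^q$ and the convergence holds in that space.

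It remains to see that $\xi_1>0$. Take $z=0$. By Propositions~\ref{prop:first} and~\ref{prop:pairs} and the Paley--Zygmund inequality, some arc of generation $m$ is vacant at level $u(0)$ with probability at least $c$. Let $t=2u(0)-yn$, so that $\epsilon_t\asymp\delta_m$. For $y$ large, $L_t$ is smaller than the duration of this cloud with probability at least $1-c/2$. Hence $\Psi\ne0$. By (ii), there is $c_3\in(0,\infty)$ such that
\begin{equation}\label{frechet}
\P(\xi_1\le x)=\exp(-c_3x^{-2}),\qquad x>0 .
\end{equation}
In particular $\xi_1>0$ almost surely.\qed

\subsection{From the gaps to the convex hull}

For an arc $J$ of generation $m$, let $J^*$ be its union with its two neighbours, and let
\[
\square_J=\{\rho e^{ix}:x\in J,\ 1-\delta_m^{3/2}\le\rho\le1\}.
\]

\begin{lemma}\label{lem:box}
Under \eqref{regime}, with probability tending to one, $\{B_s,s\le t\}$ avoids $\square_J$ for every $J$ such that $J^*\cap C_t=\emptyset$.
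\end{lemma}

\begin{proof}
Let $\sigma_l$ be the time at which $\omega_l$ begins, and $\sigma_0=0$. Let $E_l$ be the event that the first visit of $B$ to $\square_J$ after $\sigma_l$ occurs before $\sigma_{l+1}$, and that the first point of the circle reached from then on lies outside $J^*$. The strong Markov property and the Poisson kernel give $\P(E_l)\le C\delta_m^{1/2}$.

The event $E_l$ is independent of the labels and of the pieces other than $\omega_l$ and $\omega_{l+1}$. Each piece avoids $J^*$ with probability at least $1/2$. Hence
\[
\P(E_l,\ J^*\text{ vacant at level }u_0)\le4\,\P(E_l)\,\P(J^*\text{ vacant at level }u_0)\le C\delta_m^{1/2}nb^{-m}.
\]
The sum over $J$ and $l\le2n^2$ tends to $0$.

By \eqref{same}, it is likely that every $J^*$ disjoint from $C_t$ is vacant at level $u_+$. It is also likely that the cloud at that level has fewer than $2n^2$ pieces and contains the endpoint of the excursion straddling $t$. A visit to $\square_J$ before $t$ then forces one of the events $E_l$. Since $\eta$ is arbitrary, the lemma follows.
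\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
The \emph{cap} of an arc is the region between the arc and its chord. Assume \eqref{regime}. With probability tending to one, $\ell_1(t)^2\le\delta_m^{3/2}$ and the conclusion of Lemma~\ref{lem:box} holds.

In the $i$-th gap, remove the two extreme arcs of its run. This leaves a possibly empty arc $I_i$, of length at least $\ell_i(t)-4\delta_m$. Its cap is covered by boxes that the path avoids. So $H_t$ contains the convex hull of $C_t$, and it is contained in the disk with the caps of all the $I_i$ removed.

Removing the cap of an arc of length $\ell$ decreases the perimeter by $\ell-2\sin(\ell/2)\sim\ell^3/24$, and the area by $(\ell-\sin\ell)/2\sim\ell^3/12$. Perimeter and area are monotone for the inclusion of convex sets. Therefore $24(2\pi-P_t)$ and $12(\pi-\mathcal A_t)$ both lie between
\[
(1-o(1))\sum_i(\ell_i(t)-4\delta_m)_+^3\qquad\text{and}\qquad\sum_i\ell_i(t)^3 .
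\]
We may take $\delta$ arbitrarily small. By Theorem~\ref{thm:faces}(i), after division by $\epsilon_t^3$ both quantities converge jointly to $W^{3/2}\sum_i\xi_i^3$. By Theorem~\ref{thm:faces}(ii), $\E[\exp(-s\sum_i\xi_i^3)]=\exp(-cs^{2/3})$. The constant $c$ lies in $(0,\infty)$, because $0<\|\xi\|_3<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces} (iii)]
We keep the same notation. Every face lies in the cap of a gap. By convexity, the faces in the $i$-th cap have total length at most $\ell_i(t)$.

The part of $\partial H_t$ with argument in $I_i$ lies in boxes avoided by the path. It contains no extreme point of $H_t$, so it is a segment. With probability tending to one, its length is at least $\ell_i(t)-5\delta_m$ for all $i$. Decreasing rearrangement is a contraction of $\ell^q$, so
\[
\|F(t)-\ell(t)\|_q^q\le2\sum_i\min(\ell_i(t),5\delta_m)^q .
\]
We conclude with \eqref{small}, letting $\delta\to0$.
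\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
Both $2\log(F_1(t)/\epsilon_t)$ and $2\log(\ell_1(t)/\epsilon_t)$ converge to $\cN/2-\log\mathbf e+2\log\xi_1$. The variables $-\log\mathbf e$ and $2\log\xi_1-\log c_3$ are standard Gumbel, the latter by \eqref{frechet}. If $\sqrt{2t}=2\log\frac1\varepsilon-\log\log\frac1\varepsilon-\frac12\log2+x$, then $2\log(\varepsilon/\epsilon_t)\to x$. The statement on $\mathcal T_\varepsilon$ follows because $\ell_1$ is non-increasing.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:typical}}

Fix $x,s>0$ and take $u=st$. By Lemma~\ref{lem:void}, the arc of length $e^{-xt}$ centred at a given point is vacant with probability tending to $e^{-s/x}$. Two such arcs with distinct fixed centres are both vacant with probability tending to $e^{-2s/x}$. The proportion of points whose arc is vacant thus converges to $e^{-s/x}$ in $L^2$.

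Since $L_t\sim t$ and the duration of the cloud is equivalent to $2u$, we can compare $C_t$ with the clouds for $s<1/2$ and $s>1/2$. This gives
\[
\frac1{2\pi}\sum_i\big(\ell_i(t)-e^{-xt}\big)_+\ \cvp\ e^{-1/(2x)}=\P\Big(\frac1{2\mathbf e}\le x\Big).
\]
The quantity $\frac1{2\pi}\sum_i\ell_i(t)\mathbf 1_{\{\ell_i(t)>e^{-xt}\}}$ is at least the left-hand side. It is at most $1+o(1)$ times the same expression taken at any $x'>x$. It therefore has the same limit.\qed

\section{Comparison with the fragmentation model}\label{sec:disc}

We end with some informal comments on the differences between the Brownian gaps and the model of \cite{HM}.

\begin{description}
\item[The typical fragment.] In the model, the logarithm of the typical fragment is of order $t^{1/(1+\gamma)}$ up to slowly varying factors, where $\gamma\in(0,1]$ is an index attached to the dislocation measure. Proposition~\ref{prop:typical} gives the order $t$, which corresponds to the limiting value $\gamma=0$. Only the largest gaps have a logarithm of order $\sqrt t$.

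\item[The dislocations.] Step~3 in the proof of Proposition~\ref{prop:runs} shows that a piece which comes close to a large gap destroys it, and its neighbours, without leaving any fragment of comparable size. This agrees with the remark of Haas and Mallein that the natural dislocation measure degenerates when its cutoff is removed.

\item[The correlations.] As noted in \cite{HM}, correlations between gaps do not affect the mean of $\sum\ell_i(t)^3$. They do determine its law. The largest scales produce the factor $1/\mathbf e$ in $W$, the intermediate scales produce the factor $t^{-1/4}$ in $\epsilon_t$, and the smallest scales group the long faces into clusters. The constants $c_1$ and $c_2$ depend on the law of these clusters, for which we know no closed form.
\end{description}

\end{document}
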